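\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inj}{\operatorname{Inj}}
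\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\acts}{\curvearrowright}

\begin{document}

\title[Centralizers, nonsingular actions and full factors]{Centralizers, strongly ergodic actions and fullness of group measure space factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the countable groups $\Gamma$ such that the central sequences of $\rL^\infty(X)\rtimes\Gamma$ lie in $\rL^\infty(X)$ for every nonamenable ergodic free nonsingular action. They are the groups whose conjugation action on the space of sequences with infinite range is amenable for every quasi-invariant measure. This replaces bi-exactness in a theorem of Houdayer and Isono, and the weaker hypothesis found by Ozawa, by a necessary and sufficient condition. For linear groups, we also characterize fullness of $\rL^\infty(X)\rtimes\Gamma$ action by action. In particular, a strongly ergodic free action of a linear group gives a full factor unless it is induced from an inner amenable subgroup. All such actions give full factors if and only if nonamenable subgroups have finite centralizers; for $\SL_n(\Z)$ this means $n\leq 3$. Finally, we construct a strongly ergodic free type ${\rm III_1}$ action of a non-inner amenable group that is not induced from any proper subgroup and whose factor is not full. These results answer questions of Houdayer--Isono and of Ozawa.
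\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\Gamma\acts(X,\mu)$ be an ergodic (essentially) free nonsingular action of a countable group on a standard probability space, and let $M=\rL^\infty(X)\rtimes\Gamma$ be its group measure space factor. An asymptotically invariant sequence of subsets of $X$ is a central sequence in $M$. So $M$ can be {\em full}, in the sense that $M'\cap M^\omega=\C1$ \cite{Co74,AH12}, only if the action is {\em strongly ergodic}. Connes and Jones \cite{CJ81} discovered that $M$ may have other central sequences. This paper is about deciding when that happens.

For probability measure preserving (pmp) actions, Choda \cite{Ch81} proved that strong ergodicity implies fullness as soon as $\Gamma$ is not inner amenable. Houdayer and Isono \cite{HI15} treated arbitrary nonsingular actions of {\em bi-exact} groups. If such a group acts on an amenable von Neumann algebra $B$ and $M=B\rtimes\Gamma$ has no amenable direct summand, then \cite[Theorem A]{HI15} gives $M'\cap M^\omega\subset B^\omega\rtimes\Gamma$. They deduced in \cite[Theorem C]{HI15} that bi-exact groups have the following property, which we call {\em property} (HI): every strongly ergodic free nonsingular action gives a full factor. Ozawa \cite{Oz16} then proved (HI) for a wider class. It contains $\SL_3(\Z)$ and every group with a finite index subgroup in which all but finitely many elements have an amenable centralizer. Houdayer and Isono asked whether all non-inner amenable groups have (HI), and Ozawa left open the case of $\SL_n(\Z)$ for $n\geq4$.

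Our first main result identifies the exact hypothesis under which central sequences can be located in this way. Denote by $\Omega(\Gamma)\subset\Gamma^\N$ the space of sequences that take infinitely many values, with the action $s\cdot(g_n)_n=(sg_ns^{-1})_n$. We say that $\Gamma$ has {\em measurably amenable centralizers} if $\Gamma\acts(\Omega(\Gamma),\nu)$ is amenable in the sense of Zimmer for every quasi-invariant Borel probability measure $\nu$. For the measures carried by a single orbit, this says that infinite subsets have amenable centralizers, or equivalently that nonamenable subgroups have finite centralizers. Bi-exact groups, and all the groups covered by Ozawa's criterion, have measurably amenable centralizers (Proposition \ref{prop-ozawa}).

\begin{letterthm}\label{thmA}
Let $\Gamma$ be any countable group and $\omega$ any nonprincipal ultrafilter on $\N$. The following conditions are equivalent.
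\begin{itemize}
\item[$\rm(i)$] The group $\Gamma$ has measurably amenable centralizers.
\item[$\rm(ii)$] For every action $\Gamma\acts B$ on a $\sigma$-finite von Neumann algebra such that $\Gamma\acts\mathcal Z(B)$ has no nonzero amenable direct summand, $M=B\rtimes\Gamma$ satisfies $M'\cap M^\omega\subset B^\omega\rtimes\Gamma$.
\item[$\rm(iii)$] For every nonamenable ergodic free nonsingular action $\Gamma\acts(X,\mu)$, the factor $M=\rL^\infty(X)\rtimes\Gamma$ satisfies $M'\cap M^\omega=(\rL^\infty(X)^\omega)^\Gamma$.
\end{itemize}
These conditions imply property {\rm(HI)}.
\end{letterthm}

In (ii), the algebra $B$ need not be amenable. When it is, the hypothesis just says that $M$ has no amenable direct summand. The proof starts from Ozawa's observation \cite[Theorem 3]{Oz16} that the Fourier coefficients of a central sequence define an equivariant conditional expectation $\rL^\infty(\Gamma\times X)\to\rL^\infty(X)$. The new step is to draw an infinite random sequence of group elements from this expectation (Proposition \ref{prop-sampling}). For the converse, we build an action with extra central sequences out of any nonamenable measure on $\Omega(\Gamma)$.

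For two large classes of groups, the condition becomes algebraic and characterizes (HI) itself. Linear groups are taken over an arbitrary field.

\begin{lettercor}\label{corB}
Let $\Gamma$ be any countable group that is linear or virtually torsion-free. The following conditions are equivalent.
\begin{itemize}
\item[$\rm(i)$] The group $\Gamma$ has property {\rm(HI)}.
\item[$\rm(ii)$] The group $\Gamma$ has measurably amenable centralizers.
\item[$\rm(iii)$] Every nonamenable subgroup of $\Gamma$ has a finite centralizer.
\end{itemize}
If $\Gamma$ is linear and these conditions fail, then for every $0<\lambda\leq1$, it has a strongly ergodic free action of type ${\rm III}_\lambda$ whose factor is not full. In particular, $\SL_n(\Z)$ has {\rm(HI)} if and only if $n\leq3$.
\end{lettercor}

This settles the case left open by Ozawa. It also answers the question of Houdayer and Isono in the negative, since $\F_2\times\F_2$ and $\SL_5(\Z)$ are not inner amenable. The counterexamples are obtained quite simply, by inducing from a subgroup with infinite centre. The real question is therefore {\em which} actions of a group like $\SL_5(\Z)$ give full factors.

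Our second main result answers it for all linear groups. We only use the {\em minimal condition on centralizers}, which requires every decreasing sequence of centralizers of subsets to be eventually constant. Linear groups satisfy it because centralizers are Zariski closed. The group $\Aut(Y)$ of nonsingular automorphisms of $Y$ carries its usual topology, that of strong convergence of the Koopman operators.

\begin{letterthm}\label{thmC}
Let $\Gamma$ be any countable group with the minimal condition on centralizers and $\Gamma\acts(X,\mu)$ any ergodic free nonsingular action. Then $\rL^\infty(X)\rtimes\Gamma$ is full if and only if the following two conditions hold.
\begin{itemize}
\item[$\rm(i)$] The action is strongly ergodic.
\item[$\rm(ii)$] Whenever the action is induced from an action $\Lambda\acts Y$ of a subgroup $\Lambda\leq\Gamma$, and $H\lhd\Lambda$ is a normal subgroup with $\Lambda/H$ amenable, the centralizer $C_\Lambda(H)$ is discrete in $\Aut(Y)$.
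\end{itemize}
\end{letterthm}

The case $\Lambda=\Gamma$ is allowed in (ii). The two conditions are necessary for every countable group, as a quick consequence of a theorem of Bannon, Marrakchi and Ozawa \cite{BMO19}. The main point is that they are sufficient. Our use of the minimal condition is inspired by Tucker-Drob's structure theorem for inner amenable linear groups \cite{TD14}, which deals with conjugation invariant means on $\Gamma$, that is, with the case where $X$ is a point. Condition (ii) may be compared with Marrakchi's discreteness criterion for crossed products of factors by amenable groups \cite{Ma18}.

It follows that for linear groups, induction is the only obstruction to a nonsingular version of Choda's theorem. An action is {\em doubly ergodic} if the diagonal action on $X\times X$ is ergodic. Such an action is not induced from a proper subgroup.

\begin{lettercor}\label{corD}
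Let $\Gamma$ be any countable group with the minimal condition on centralizers and $\Gamma\acts(X,\mu)$ any strongly ergodic free nonsingular action. Then $\rL^\infty(X)\rtimes\Gamma$ is full unless the action is induced from an inner amenable subgroup. In particular, it is full if $\Gamma$ is linear and not inner amenable and the action is doubly ergodic.
\end{lettercor}

For instance, $\PSL_n(\Q)$ does not have (HI) when $n\geq3$, yet its action on the real flag variety gives a full type ${\rm III_1}$ factor (Example \ref{exa-flag}). One could hope that Corollary \ref{corD} holds for all countable groups, which would be the natural repair of the question of Houdayer and Isono. We show that it does not.

\begin{letterthm}\label{thmE}
There exist a non-inner amenable countable group $\Gamma$ and a free, strongly ergodic, doubly ergodic action $\Gamma\acts(Y,\nu)$ of type ${\rm III_1}$ such that $\rL^\infty(Y)\rtimes\Gamma$ is not full.
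\end{letterthm}

Two limits of these results should be pointed out. First, \cite[Theorem A]{HI15} also describes $N'\cap M^\omega$ for subalgebras $N\subset M$, whereas we only treat $N=M$. Second, we do not characterize (HI) itself among all countable groups. In Section \ref{sec-remarks} we do so under the minimal condition on centralizers, and we show that (HI) is strictly weaker than the conditions of Theorem \ref{thmA} in general.

\tableofcontents

\section{Preliminaries}

Groups are countable and discrete, and actions on measure spaces are nonsingular. Measure spaces are standard unless stated otherwise. We fix a nonprincipal ultrafilter $\omega$ on $\N$. A group is {\em inner amenable} if it carries a conjugation invariant mean that vanishes on finite sets. The non-inner amenable groups in our counterexamples have no conjugation invariant mean on $\Gamma\setminus\{e\}$ at all.

\subsection*{Amenable and induced actions}

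An action $\Gamma\acts(X,\mu)$ is {\em amenable} if there are measurable maps $\zeta_n:X\to\Prob(\Gamma)$ such that $\|\zeta_n(sx)-s\zeta_n(x)\|_1\to0$ in measure for every $s\in\Gamma$. We call $(\zeta_n)_n$ a {\em Reiter sequence}. Equivalently, there is an equivariant conditional expectation $\rL^\infty(\Gamma\times X)\to\rL^\infty(X)$, where $\Gamma$ acts on itself by translation \cite{Zi78,AD87}. We use the following standard facts.
\begin{itemize}
\item[(A1)] An action with an amenable quotient is amenable. The action $\Gamma\acts\Gamma/\Lambda$ is amenable if and only if $\Lambda$ is amenable.
\item[(A2)] A crossed product $B\rtimes\Gamma$ is amenable if and only if $B$ and $\Gamma\acts\mathcal Z(B)$ are amenable \cite{AD79}. An action is amenable if and only if almost all its ergodic components are.
\item[(A3)] An amenable strongly ergodic action is essentially transitive \cite{CFW81,Sc80}.
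\end{itemize}

The action $\Gamma\acts X$ is {\em induced} from $\Lambda\acts Y$ if $Y\subset X$ is $\Lambda$-invariant and the sets $sY$, for $s\Lambda\in\Gamma/\Lambda$, form a partition of $X$. Every action of a subgroup can be induced to $\Gamma$. Each of freeness, ergodicity, strong ergodicity and amenability holds for $\Gamma\acts X$ if and only if it holds for $\Lambda\acts Y$, and
$$\rL^\infty(X)\rtimes\Gamma\cong(\rL^\infty(Y)\rtimes\Lambda)\ovt\B(\ell^2(\Gamma/\Lambda)).$$
In particular, one factor is full if and only if the other is. If an ergodic action has an equivariant map to a countable $\Gamma$-set, then it is induced from its restriction to any non-null fibre. If $\Lambda\neq\Gamma$, the invariant set $\bigcup_s sY\times sY$ shows that the induced action is not doubly ergodic.

\subsection*{Strong ergodicity}

The action $\Gamma\acts(X,\mu)$ is strongly ergodic if and only if $(\rL^\infty(X)^\omega)^\Gamma=\C1$. This property passes to quotients. We need it for vector valued functions.

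\begin{lem}\label{lem-hilbert}
Let $\Lambda\acts(Y,\nu)$ be strongly ergodic. Let $v_n$ be measurable maps from $Y$ to the unit ball of a separable Hilbert space such that $\int\|v_n(sy)-v_n(y)\|^2\rd\nu(y)\to0$ for every $s\in\Lambda$. Put $\alpha_n=\int v_n\rd\nu$. Then $\int\|v_n(y)-\alpha_n\|^2\rd\nu(y)\to0$.
\end{lem}

\begin{proof}
Regard the Hilbert space as real, and let $(G(v))_v$ be the centred Gaussian process whose covariance is the inner product. Consider the random functions $f_n(y)=\exp({\rm i}G(v_n(y)))$. With $t=\|v_n(y)-v_n(y')\|^2\in[0,4]$, we have
$$t/4\leq\mathbb E|f_n(y)-f_n(y')|^2=2-2e^{-t/2}\leq t.$$
Let $\varepsilon>0$. By strong ergodicity, there are a finite set $F\subset\Lambda$ and $\delta>0$ such that every $f:Y\to\T$ with $\sum_{s\in F}\int|f(sy)-f(y)|^2\rd\nu<\delta$ satisfies $\iint|f(y)-f(y')|^2\rd\nu\rd\nu<\varepsilon$. By the upper bound and Markov's inequality, this applies to $f_n$ with probability tending to $1$. The lower bound then gives $\limsup_n\iint\|v_n(y)-v_n(y')\|^2\rd\nu\rd\nu\leq4\varepsilon$.
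\end{proof}

In particular, if $\Lambda$ acts trivially on a second space $Y'$, then every bounded asymptotically invariant sequence in $\rL^\infty(Y\times Y')$ is asymptotic in measure to a sequence in $\rL^\infty(Y')$.

The next lemma is known for pmp actions, see \cite{Io06} and, for all co-amenable subgroups, \cite{Ha26}. We include a proof in the nonsingular case.

\begin{lem}\label{lem-normal}
Let $\Lambda\acts(Y,\nu)$ be strongly ergodic and let $H\lhd\Lambda$ be a normal subgroup with $\Lambda/H$ amenable. If $H\acts Y$ is ergodic, then it is strongly ergodic.
\end{lem}

\begin{proof}
Put $A=\rL^\infty(Y)$ and $D=(A^\omega)^H$. The canonical expectation $A^\omega\to A$ is equivariant, so it maps $D$ into $A^H=\C1$. Hence $\tau=\nu^\omega|_D$ is invariant under $\Lambda/H$.

Suppose that there is an asymptotically $H$-invariant sequence of sets $E_m$ with $\nu(E_m)\to t\in(0,1)$. By ergodicity, $1_{E_m}\to t$ weakly. Given a nonzero projection $q=(q_n)^\omega\in D$, choose $m_n\geq n$ such that $|\nu(q_n1_{E_{m_n}})-t\nu(q_n)|<1/n$. Then $(q_n1_{E_{m_n}})^\omega\in D$ is a subprojection of $q$ of trace $t\tau(q)$. So $D$ is diffuse, and it contains a diffuse $\Lambda$-invariant subalgebra $D_0$ with separable predual. By (A3), the action $\Lambda/H\acts(D_0,\tau)$ is not strongly ergodic. Thus there are projections $p_k\in D_0$ with $\tau(p_k)\to t'\in(0,1)$ and $\tau(|s\cdot p_k-p_k|)\to0$ for all $s\in\Lambda$. Choosing a suitable term in a sequence of sets representing each $p_k$, we get a nontrivial asymptotically $\Lambda$-invariant sequence in $Y$. This is a contradiction.
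\end{proof}

\subsection*{Crossed products and central sequences}

Let $M=B\rtimes_\sigma\Gamma$, with canonical unitaries $u_g$ and canonical expectation $\rE_B$. As in \cite[Section 2]{HI15}, $M^\omega$ is the Ocneanu ultraproduct. There are faithful normal conditional expectations $\rE_\omega$, $\rE_{B^\omega}$ and $\rE_{B^\omega\rtimes\Gamma}$ of $M^\omega$ onto $M$, $B^\omega$ and $B^\omega\rtimes\Gamma$, and $\rE_{B^\omega}\circ\rE_{B^\omega\rtimes\Gamma}=\rE_{B^\omega}$. When $B=A=\rL^\infty(X,\mu)$, we put $\varphi=\mu\circ\rE_A$. A sequence of unitaries with $\|w_n\varphi-\varphi w_n\|\to0$ defines a unitary in $M^\omega$. We will use the following two results.

\begin{lem}[{\cite[Lemma 5.1]{HI15}}]\label{lem-HI}
Let $\Gamma\acts(X,\mu)$ be free and strongly ergodic, and assume that $M=A\rtimes\Gamma$ is not full. Then there are unitaries $w_n\in M$ such that $\|w_n\varphi-\varphi w_n\|\to0$, $\|aw_n-w_na\|_\varphi\to0$ and $\|\rE_A(aw_nb)\|_\varphi\to0$ for all $a,b\in M$.
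\end{lem}

\begin{thm}[{\cite[Theorem A]{BMO19}}]\label{thm-BMO}
Let $P$ be a full factor with separable predual and $N\subset P$ a von Neumann subalgebra with expectation. Assume that there is a conditional expectation of $N'$ onto $P'$. Then there is a nonzero projection $q\in N'\cap P$ such that $q(N'\cap P^\omega)q=\C q$.
\end{thm}

In our examples, central sequences come from the full group, that is, from nonsingular automorphisms that map every point into its orbit.

\begin{lem}\label{lem-fullgroup}
Let $\Gamma\acts(Y,\nu)$ be free and put $M=\rL^\infty(Y)\rtimes\Gamma$. Let $T_n$ be $\nu$-preserving elements of the full group such that $T_ny\neq y$ almost everywhere and $T_n\to\id$ in $\Aut(Y)$. Assume that every $s\in\Gamma$ commutes with $T_n$ for $n$ large enough. Then $M'\cap M^\omega\not\subset\rL^\infty(Y)^\omega$.
\end{lem}

\begin{proof}
The unitary $w_n\in M$ associated with $T_n$ commutes with $\varphi$ and has zero expectation onto $\rL^\infty(Y)$. The unitary $(w_n)^\omega$ commutes with $\rL^\infty(Y)$ and with every $u_s$.
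\end{proof}

Note that measure preserving transformations converge to $\id$ in $\Aut(Y)$ if they converge to $\id$ pointwise for a Polish topology on $Y$.

\subsection*{Centralizers}

We write $C_\Gamma(S)$ for the centralizer of a subset $S\subset\Gamma$. If $K$ is itself a centralizer, then $C_\Gamma(C_\Gamma(K))=K$. Under the minimal condition, every $S$ has a finite subset with the same centralizer, so there are only countably many centralizers. We also need the theorem of Hall and Kulatilaka \cite{HK64}: every infinite locally finite group has an infinite abelian subgroup. Since linear torsion groups are locally finite \cite{We73}, every infinite linear group has an infinite abelian subgroup.

\section{Equivariant conditional expectations and random sequences}

\subsection*{From central sequences to conditional expectations}

The following lemma adapts the proof of \cite[Theorem 3]{Oz16} to noncommutative algebras. We let $\Gamma$ act on $\ell^\infty(\Gamma,\mathcal Z(B))$ by $(s\cdot f)(g)=\sigma_s(f(s^{-1}gs))$.

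\begin{lem}\label{lem-Phi}
Let $M=B\rtimes_\sigma\Gamma$ with $B$ $\sigma$-finite. Let $w=(w_n)^\omega\in M'\cap M^\omega$ satisfy $\rE_{B^\omega}(wu_g^*)=0$ for all $g\in\Gamma$. Put $b_{n,g}=\rE_B(w_nu_g^*)$. Then
$$\Phi(f)=\sigma\text{\rm-weak}\lim_{n\to\omega}\sum_{g\in\Gamma}f(g)\,b_{n,g}b_{n,g}^*$$
defines a positive, $\mathcal Z(B)$-linear, equivariant map $\ell^\infty(\Gamma,\mathcal Z(B))\to\mathcal Z(B)$. It satisfies $\Phi(1)=\rE_B(\rE_\omega(ww^*))$ and $\Phi(1_F)=0$ for every finite set $F\subset\Gamma$.
\end{lem}

\begin{proof}
For $a\in M$, put $a_g=\rE_B(au_g^*)$ and $\Phi_a(f)=\sum_gf(g)a_ga_g^*$. Then $\Phi_a(1)=\rE_B(aa^*)$. For $\psi\in B_*^+$ and $0\leq f\leq1$, the map $a\mapsto\psi(\Phi_a(f))^{1/2}$ is a seminorm dominated by $\psi(\rE_B(aa^*))^{1/2}$. So $\Phi$ does not depend on the sequence representing $w$. For a unitary $v\in B$ and $s\in\Gamma$, we have $(vav^*)_g=va_g\sigma_g(v^*)$ and $(u_sau_s^*)_{sgs^{-1}}=\sigma_s(a_g)$. Therefore
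$$\Phi_{vav^*}(f)=v\Phi_a(f)v^*\quad\text{and}\quad\Phi_{u_sau_s^*}(s\cdot f)=\sigma_s(\Phi_a(f)).$$
Since $w$ commutes with $v$ and $u_s$, the map $\Phi$ takes values in $\mathcal Z(B)$ and is equivariant. Finally, for every $g$, we have $b_{n,g}\to0$ $\ast$-strongly as $n\to\omega$, so $\Phi(1_{\{g\}})=0$.
\end{proof}

\subsection*{Sampling}

A conditional expectation $\rL^\infty(I\times X)\to\rL^\infty(X)$ can be thought of as a field of finitely additive measures on $I$. The next proposition replaces it by countably additive measures on $I^\N$. In this subsection, $(X,\mu)$ need not be standard. For $S\subset I$, we write $1_S$ for $1_{S\times X}$.

\begin{prop}\label{prop-sampling}
Let $\Gamma\acts(X,\mu)$ be any action, $I$ a countable $\Gamma$-set and $\Phi:\rL^\infty(I\times X)\to\rL^\infty(X)$ an equivariant conditional expectation. Let $\mathcal S$ be a countable family of subsets of $I$ such that $\Phi(1_S)<1$ almost everywhere for every $S\in\mathcal S$. Then there are measurable fields $x\mapsto P_k^x$ of probability measures on $I^\N$ such that
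$$\lim_k\int_X\|P_k^{sx}-s_*P_k^x\|\rd\mu(x)=0\quad\text{for all }s\in\Gamma,$$
and $P_k^x(S^\N)=0$ for all $k$, all $S\in\mathcal S$ and almost every $x$.
\end{prop}

\begin{proof}
For a measurable map $\xi:X\to\Prob(I)$, put
$$\Phi_\xi(f)(x)=\sum_{i\in I}\xi(x)(i)f(i,x)\quad\text{and}\quad\xi^s(x)=s^{-1}\xi(sx).$$
Then $\Phi_{\xi^s}(f)=s^{-1}\cdot\Phi_\xi(s\cdot f)$. Enumerate $I$, and let $\mathcal Q$ be a finite measurable partition of $I\times X$. For $E\in\mathcal Q$, the function $\Phi(1_E)$ vanishes outside the projection of $E$ to $X$. For $x$ in this projection, let $i_E(x)$ be the first $i$ such that $(i,x)\in E$. Put
$$\xi_{\mathcal Q}(x)=\sum_{E\in\mathcal Q}\Phi(1_E)(x)\,\delta_{i_E(x)}.$$
Then $\Phi_{\xi_{\mathcal Q}}$ agrees with $\Phi$ on $\mathcal Q$-measurable functions. Along the net of partitions, we therefore have $\Phi_{\xi_{\mathcal Q}}(f)\to\Phi(f)$ in norm for every $f$. Since $\Phi$ is equivariant, $\xi_{\mathcal Q}^s-\xi_{\mathcal Q}\to0$ weakly in $\rL^1(I\times X)$ for every $s$.

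Write $\Gamma=\{s_1,s_2,\dots\}$ and $\mathcal S=\{S_1,S_2,\dots\}$. We apply Day's convexity argument, using only partitions for which $S_1\times X,\dots,S_n\times X$ are measurable. It gives maps $\xi_n:X\to\Prob(I)$ such that, for all $j\leq n$,
$$\int_X\|\xi_n(s_jx)-s_j\xi_n(x)\|_1\rd\mu(x)<2^{-n}\quad\text{and}\quad\xi_n(x)(S_j)=\Phi(1_{S_j})(x).$$
Define $P_k^x=\xi_k(x)\otimes\xi_{k+1}(x)\otimes\cdots$. The first assertion follows from
$$\|P_k^{sx}-s_*P_k^x\|\leq\sum_{n\geq k}\|\xi_n(sx)-s\xi_n(x)\|_1.$$
Moreover, $P_k^x(S^\N)=\prod_{n\geq k}\xi_n(x)(S)$, and all but finitely many factors are equal to $\Phi(1_S)(x)<1$.
\end{proof}

\begin{cor}\label{cor-amenable}
Assume that $\Gamma$ has measurably amenable centralizers, and let it act on itself by conjugation. Let $\Gamma\acts(X,\mu)$ be an action with an equivariant conditional expectation $\Phi:\rL^\infty(\Gamma\times X)\to\rL^\infty(X)$ such that $\Phi(1_F)=0$ for every finite set $F\subset\Gamma$. Then $\Gamma\acts(X,\mu)$ is amenable.
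\end{cor}

\begin{proof}
Apply Proposition \ref{prop-sampling} to the family of finite subsets of $\Gamma$. The measures $P_k^x$ are then carried by $\Omega(\Gamma)$. Put $\nu_k=\int P_k^x\rd\mu(x)$, and let $\nu$ be a convex combination, with positive weights, of all the measures $s_*\nu_k$. It is quasi-invariant, so $\Gamma\acts(\Omega(\Gamma),\nu)$ has a Reiter sequence $(\zeta_j)_j$. Put $\eta_{j,k}(x)=\int\zeta_j\rd P_k^x\in\Prob(\Gamma)$. Then
\begin{multline*}
\int_X\|\eta_{j,k}(sx)-s\eta_{j,k}(x)\|_1\rd\mu(x)\\
\leq\int_X\|P_k^{sx}-s_*P_k^x\|\rd\mu(x)+\int_{\Omega(\Gamma)}\|\zeta_j(s\cdot g)-s\zeta_j(g)\|_1\rd\nu_k(g).
\end{multline*}
The first term tends to $0$ as $k\to\infty$. For fixed $k$, the second tends to $0$ as $j\to\infty$, because $\nu_k\ll\nu$. A diagonal choice gives a Reiter sequence on $X$.
\end{proof}

\section{Proofs of Theorem \ref{thmA} and Corollary \ref{corB}}

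We first analyse the groups that do not have measurably amenable centralizers. For a countable group $D$, denote by $\Inj(D,\Gamma)$ the Polish space of injective homomorphisms $D\to\Gamma$. The group $\Gamma$ acts on it by conjugation.

\begin{lem}\label{lem-alternative}
Assume that $\Gamma$ does not have measurably amenable centralizers. Then at least one of the following holds.
\begin{itemize}
\item[$\rm(a)$] There are an infinite abelian group $D$ and a quasi-invariant probability measure $\mu$ on $\Inj(D,\Gamma)$ such that $\Gamma\acts(\Inj(D,\Gamma),\mu)$ is nonamenable.
\item[$\rm(b)$] The group $\Gamma$ has an infinite subgroup with finite centre and nonamenable centralizer.
\end{itemize}
If $\Gamma$ satisfies the minimal condition on centralizers or is virtually torsion-free, then some nonamenable subgroup of $\Gamma$ has an infinite centralizer.
\end{lem}

\begin{proof}
By (A2), there is an ergodic quasi-invariant measure $\nu$ on $\Omega(\Gamma)$ for which the action is nonamenable. The measurable maps $\Omega(\Gamma)\to\Gamma$, modulo $\nu$-null sets, form a group under pointwise multiplication. Let $E$ be the subgroup generated by the coordinate maps. Every $f\in E$ is equivariant, so the set $\{f=e\}$ is null or conull. Hence for almost every $g\in\Omega(\Gamma)$, evaluation at $g$ is an injective homomorphism $j_g:E\to\Gamma$. Its image is infinite, and $g\mapsto j_g$ is equivariant.

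For a finite set $F\subset E$, the equivariant map $g\mapsto j_g|_F$ takes values in a countable set, hence essentially in a single orbit. By (A1), the stabilizers of this orbit are nonamenable. So we may fix $g$ such that $j_g$ is injective and
\begin{equation}\label{eq-centralizer}
C_\Gamma(j_g(F))\text{ is nonamenable for every finite set }F\subset E.
\end{equation}

If $E$ has an infinite abelian subgroup $D$, then the image of $\nu$ in $\Inj(D,\Gamma)$ gives (a), by (A1). Otherwise, $E$ is not locally finite by \cite{HK64}. Some finite set $F$ then generates an infinite subgroup, whose centre is necessarily finite, and \eqref{eq-centralizer} gives (b).

Under the minimal condition, $C_\Gamma(j_g(E))=C_\Gamma(j_g(F))$ for some finite $F$, and this nonamenable group centralizes the infinite group $j_g(E)$. If $\Gamma$ is virtually torsion-free, then $E$ contains an element $f$ of infinite order, and we apply \eqref{eq-centralizer} to $F=\{f\}$.
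\end{proof}

We treat case (a) by a fibred version of co-induction.

\begin{prop}\label{prop-abelian}
In case {\rm(a)} of Lemma \ref{lem-alternative}, $\Gamma$ has a nonamenable ergodic free action $\Gamma\acts Y$ such that $M=\rL^\infty(Y)\rtimes\Gamma$ satisfies $M'\cap M^\omega\not\subset\rL^\infty(Y)^\omega$.
\end{prop}

\begin{proof}
Put $X=\Inj(D,\Gamma)$ and $K=\T^\N$, and fix an injective homomorphism $\iota:D\to K$. Consider the Polish space
$$Y=\{(j,\theta)\in X\times K^\Gamma\mid\theta(j(d)g)=\iota(d)\theta(g)\text{ for all }d\in D,\ g\in\Gamma\},$$
with the action $s\cdot(j,\theta)=(s\cdot j,\theta(s^{-1}\,\cdot\,))$. The fibre over $j$ is a coset of the compact group $K^{j(D)\backslash\Gamma}$. Let $m_j$ be its Haar measure, under which the values of $\theta$ on a set of coset representatives are independent and uniform. We have $s_*m_j=m_{s\cdot j}$, so $m=\int\delta_j\otimes m_j\rd\mu(j)$ is quasi-invariant. Integrating a Reiter sequence on $Y$ over the fibres would give one on $X$. Hence $\Gamma\acts(Y,m)$ is nonamenable.

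The action is free. Indeed, if $s\neq e$ fixes $(j,\theta)$, then $\theta(s^{-1})=\theta(e)$. If $s\in j(D)$, this is impossible because $\iota$ is injective. If $s\notin j(D)$, it has $m_j$-probability zero.

Since $D$ is abelian, $j(D)$ fixes $j$. For $d\in D$, we can thus define
$$T_d(j,\theta)=j(d)^{-1}\cdot(j,\theta)=(j,\iota(d)\theta).$$
The transformation $T_d$ lies in the full group, preserves $m$ and commutes with $\Gamma$. It has no fixed point if $d\neq e$. Since $D$ is infinite and $K$ is compact, there are $d_n\neq e$ with $\iota(d_n)\to1$. Then $T_{d_n}\to\id$ pointwise.

Each $T_d$ preserves $m$ and every $\Gamma$-invariant set, so it preserves almost every ergodic component of $m$. By (A2), we can choose an ergodic component $\nu$ that is preserved by all $T_d$ and for which the action is free and nonamenable. Lemma \ref{lem-fullgroup} applies to $(Y,\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
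$\rm(i)\Rightarrow(ii)$ Suppose that $a\in M'\cap M^\omega$ does not lie in $B^\omega\rtimes\Gamma$. Then $w=a-\rE_{B^\omega\rtimes\Gamma}(a)$ is a nonzero element of $M'\cap M^\omega$ to which Lemma \ref{lem-Phi} applies. The element $h=\Phi(1)\in\mathcal Z(B)$ is nonzero and $\Gamma$-invariant. Choose $\varepsilon>0$ such that $z=1_{[\varepsilon,\infty)}(h)\neq0$. Write $\mathcal Z(B)z=\rL^\infty(X,\mu)$, where $X$ is the spectrum of this algebra. Then $(hz)^{-1}\Phi$ restricts to a conditional expectation as in Corollary \ref{cor-amenable}. So $\Gamma\acts\mathcal Z(B)z$ is amenable, contrary to the hypothesis.

$\rm(ii)\Rightarrow(iii)$ Put $A=\rL^\infty(X)$ and let $a\in M'\cap M^\omega\subset A^\omega\rtimes\Gamma$. Its Fourier coefficients $a_g\in A^\omega$ satisfy $pa_g=\sigma_g(p)a_g$ for all $p\in A$. If $g\neq e$, freeness gives a countable partition of unity by projections $p_k\in A$ with $p_k\sigma_g(p_k)=0$. Hence $p_ka_g=0$ for all $k$, and $a_g=0$. Thus $a\in(A^\omega)^\Gamma$. The reverse inclusion is clear.

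$\rm(iii)\Rightarrow(i)$ Suppose that (i) fails. By Lemma \ref{lem-alternative} and Proposition \ref{prop-abelian}, we may assume that there is an infinite subgroup $C<\Gamma$ with finite centre such that $H=C_\Gamma(C)$ is nonamenable. Let $H\acts X_1$ be a Bernoulli shift with diffuse base. Let $C\acts X_2$ be the product of such a Bernoulli shift with the Poisson boundary of a fully supported probability measure on $C$. The latter action is free, nonatomic, amenable \cite{Zi78} and ergodic \cite{AL05}. Thus $M_1=\rL^\infty(X_1)\rtimes H$ is a nonamenable factor, while $M_2=\rL^\infty(X_2)\rtimes C$ is an amenable factor that is not of type ${\rm I}$. By the classification of amenable factors \cite{Ta03}, $M_2$ absorbs the hyperfinite ${\rm II_1}$ factor.

The kernel $N$ of the multiplication map $H\times C\to HC$ is isomorphic to the centre of $C$, so it is finite. The action $HC\acts(X_1\times X_2)/N$ is free, ergodic and stably orbit equivalent to $H\times C\acts X_1\times X_2$. Inducing it to $\Gamma$, we get an ergodic free action whose factor $M$ is stably isomorphic to $M_1\ovt M_2$. This action is nonamenable. The asymptotic centralizer $M_\omega\subset M'\cap M^\omega$ is an invariant of stable isomorphism, so it is noncommutative. Hence (iii) fails.

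Finally, assume (iii) and let $\Gamma\acts X$ be strongly ergodic and free. If the action is nonamenable, then $M'\cap M^\omega=\C1$. Otherwise it is essentially transitive by (A3), and $M$ is a type ${\rm I}$ factor, which is full.
\end{proof}

The following construction gives strongly ergodic examples.

\begin{lem}\label{lem-gaussian}
Let $\Lambda=HC$, where $H$ and $C$ are commuting subgroups and $C$ is amenable. Assume that $C$ has a faithful unitary representation $\pi$ and elements $c_n\neq e$ such that $\pi(c_n)\to1$ strongly. Then there is a free pmp action $\Lambda\acts Y$ such that $c_n\to\id$ in $\Aut(Y)$ and every nonamenable subgroup of $\Lambda$ acts strongly ergodically.
\end{lem}

\begin{proof}
We may assume that $\pi$ acts on a separable space. The subgroup $C$ is normal and its cosets have representatives in $H$. So the induced representation $\rho=\operatorname{Ind}_C^\Lambda\pi$ is faithful, and $\rho|_C$ is a multiple of $\pi$. Let $\Lambda\acts Y$ be the Gaussian action of the underlying orthogonal representation. It is free because $\rho$ is faithful, and $c_n\to\id$ because $\rho(c_n)\to1$. Since $C$ is amenable, $\rho$ is weakly contained in the regular representation. So is the Koopman representation on $\rL^2(Y)\ominus\C1$, which embeds in $\bigoplus_{k\geq1}(\rho\oplus\overline\rho)^{\otimes k}$. Hence its restriction to a nonamenable subgroup has no almost invariant vectors.
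\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Lemma \ref{lem-alternative} gives $\rm(iii)\Rightarrow(ii)$, and Theorem \ref{thmA} gives $\rm(ii)\Rightarrow(i)$. Assume that a nonamenable subgroup $H$ has an infinite centralizer. This centralizer is linear or virtually torsion-free, so it contains an infinite abelian subgroup $D$. An embedding of $D$ into the compact group $\T^\N$ gives a faithful unitary representation with nondiscrete image. Lemma \ref{lem-gaussian} then gives a strongly ergodic free pmp action of $\Lambda=HD$ on a space $Y$, and central elements $d_n\in D\setminus\{e\}$ with $d_n\to\id$. By Lemma \ref{lem-fullgroup}, $\rL^\infty(Y)\rtimes\Lambda$ is not full. Inducing to $\Gamma$, we see that (i) fails.

Assume moreover that $\Gamma$ is linear. By the Tits alternative, we may take $H=L*L'$, where $L$ and $L'$ are free of infinite rank. Then $\Lambda=H\times D$. By \cite[Corollary D]{HI15}, there is a strongly ergodic action $L'\acts X_\lambda$ of type ${\rm III}_\lambda$. Let $L$ and $D$ act trivially on $X_\lambda$, and consider the diagonal action $\Lambda\acts X_\lambda\times Y$, which is free. The group $L$ acts strongly ergodically on $Y$. By Lemma \ref{lem-hilbert}, asymptotically invariant functions asymptotically depend only on $X_\lambda$, so the action is strongly ergodic. Likewise, invariant functions on its Maharam extension do not depend on $Y$, so it is of type ${\rm III}_\lambda$. Lemma \ref{lem-fullgroup} still applies to $(d_n)_n$, and we induce to $\Gamma$.

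The group $\SL_n(\Z)$ has (HI) for $n\leq3$ by \cite{HI15,Oz16}. For $n\geq4$, it contains $\SL_2(\Z)\times\SL_2(\Z)$, so (iii) fails.
\end{proof}

\section{Proofs of Theorem \ref{thmC} and Corollary \ref{corD}}

We write $U_g$ for the Koopman operators of a nonsingular action. We begin with the necessity of the two conditions, which holds for all groups.

\begin{prop}\label{prop-necessary}
Let $\Gamma$ be any countable group and $\Gamma\acts X$ any ergodic free action such that $\rL^\infty(X)\rtimes\Gamma$ is full. Then conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{thmC} hold.
\end{prop}

\begin{proof}
Condition (i) is clear. Let $\Lambda\acts Y$ and $H\lhd\Lambda$ be as in (ii). Put $A=\rL^\infty(Y)$, $P=A\rtimes\Lambda$ and $N=A\rtimes H$. The factor $P$ is full, and $N\subset P$ is with expectation. Conjugation by the unitaries $u_g$ defines an action of the amenable group $\Lambda/H$ on $N'$ with fixed point algebra $P'$. Averaging gives a conditional expectation $N'\to P'$. Let $q\in N'\cap P$ be the projection given by Theorem \ref{thm-BMO}. By freeness, $q\in A$.

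Suppose that $U_{c_n}\to1$ strongly for some $c_n\in C_\Lambda(H)\setminus\{e\}$. Then $\|u_{c_n}\varphi-\varphi u_{c_n}\|\to0$, and $u_{c_n}au_{c_n}^*\to a$ $\ast$-strongly for every $a\in A$. So $w=(u_{c_n})^\omega$ is a unitary in $N'\cap P^\omega$ with $\rE_{A^\omega}(w)=0$. It commutes with $q$, hence $wq=\kappa q$ for some $\kappa\in\T$. Applying $\rE_{A^\omega}$ gives $q=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Assume that the action is strongly ergodic and that $M=\rL^\infty(X)\rtimes\Gamma$ is not full. We must show that (ii) fails. Let $w_n=\sum_ga_{n,g}u_g$ be the unitaries given by Lemma \ref{lem-HI}, so that $\sum_g|a_{n,g}|^2=1$. By Lemma \ref{lem-Phi},
$$\Phi(f)=\lim_{n\to\omega}\sum_{g\in\Gamma}f(g,\cdot\,)\,|a_{n,g}|^2$$
is a conditional expectation $\rL^\infty(\Gamma\times X)\to\rL^\infty(X)$. It is equivariant for the conjugation action on $\Gamma$.

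\smallskip
\noindent{\bf Step 1: the smallest centralizer carrying $\Phi$.} Let $\mathcal C$ be the set of centralizers in $\Gamma$. It is countable and stable under intersections and conjugation. For almost every $x$, the map $S\mapsto\Phi(1_S)(x)$ is a finitely additive probability measure on the countable Boolean algebra generated by $\mathcal C$. By the minimal condition, there is a smallest $K(x)\in\mathcal C$ of measure $1$. The map $x\mapsto K(x)$ is measurable, and $K(sx)=sK(x)s^{-1}$.

Fix $K\in\mathcal C$ such that $X_1=\{x\mid K(x)=K\}$ is non-null, and let $\Lambda_1$ be the normalizer of $K$. Then $\Gamma\acts X$ is induced from $\Lambda_1\acts X_1$. Put $H=C_\Gamma(K)$. This is a normal subgroup of $\Lambda_1$, and $C_\Gamma(H)=K$. Put $Q=\Lambda_1/H$.

\smallskip
\noindent{\bf Step 2: reduction to an amenable quotient.} Since $\Phi(1_K)=1$ on $X_1$, the map $\Phi$ restricts to a $\Lambda_1$-equivariant conditional expectation $\rL^\infty(K\times X_1)\to\rL^\infty(X_1)$. By minimality of $K(x)$, Proposition \ref{prop-sampling} applies to it with $\mathcal S=\{K'\in\mathcal C\mid K'\subsetneq K\}$. The resulting measures $P_k^x$ are carried by the invariant set $\Omega$ of sequences in $K$ that lie in no member of $\mathcal S$.

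Let $g=(g_n)_{n\geq1}\in\Omega$. The double centralizer of $\{g_n\mid n\geq1\}$ contains all the $g_n$ and is contained in $K$, so it equals $K$. Hence the centralizer of $\{g_n\mid n\geq1\}$ is $H$. By the minimal condition, there is a least $r=r(g)$ such that $C_\Gamma(\{g_1,\dots,g_r\})=H$. The map $g\mapsto(g_1,\dots,g_{r(g)})$ is Borel and equivariant. It takes values in the countable set of finite tuples in $K$ with centralizer $H$, on which $Q$ acts freely. This set maps equivariantly to $Q$, so we obtain an equivariant Borel map $\theta:\Omega\to Q$.

The maps $\eta_k(x)=\theta_*P_k^x\in\Prob(Q)$ satisfy $\|\eta_k(sx)-s\eta_k(x)\|_1\to0$ in measure for every $s\in\Lambda_1$. A pointwise $\sigma$-weak cluster point of the associated maps $\Phi_{\eta_k}$ is therefore a $\Lambda_1$-equivariant conditional expectation
$$\Psi:\rL^\infty(Q\times X_1)\to\rL^\infty(X_1).$$
Write $\rL^\infty(X_1)^H=\rL^\infty(Z)$. Since $H$ acts trivially on $Q$, the map $\Psi$ sends $\rL^\infty(Q\times Z)$ onto $\rL^\infty(Z)$. Thus $Q\acts Z$ is amenable. It is also strongly ergodic, being a quotient of $\Lambda_1\acts X_1$. By (A3) and (A1), it is essentially transitive with amenable stabilizers.

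Let $Y\subset X_1$ be the set corresponding to an atom of $Z$, and let $\Lambda$ be its stabilizer in $\Lambda_1$. Then $\Gamma\acts X$ is induced from $\Lambda\acts Y$, the group $\Lambda/H$ is amenable, and $H$ acts ergodically on $Y$. By Lemma \ref{lem-normal}, $H\acts Y$ is strongly ergodic.

\smallskip
\noindent{\bf Step 3: the coefficients are asymptotically constant.} Put $C=C_\Lambda(H)=K\cap\Lambda$ and $p=1_Y$. We have $pw_n(1-p)=\sum_{g\notin\Lambda}pa_{n,g}u_g$, and $(w_n)^\omega$ commutes with $p$. So $\Phi(1_\Lambda)=1$ on $Y$. Also $\Phi(1_K)=1$ on $Y$ and $\Phi(1_{\{e\}})=0$. Hence the maps
$$v_n:Y\to\ell^2(C\setminus\{e\}):y\mapsto(a_{n,c}(y))_c$$
satisfy $\|v_n(y)\|\leq1$ and $\lim_{n\to\omega}\int_Y\|v_n\|^2\rd\mu=\mu(Y)$. For $h\in H$ and $c\in C$, the coefficient of $u_hw_nu_h^*$ at $c$ is $\sigma_h(a_{n,c})$. Since $(w_n)^\omega$ commutes with $u_h$, we get
$$\lim_{n\to\omega}\int_Y\|v_n(h^{-1}y)-v_n(y)\|^2\rd\mu(y)=0.$$
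After passing to a subsequence, these countably many limits are ordinary limits. Lemma \ref{lem-hilbert} then gives vectors $\alpha_n\in\ell^2(C\setminus\{e\})$ such that
\begin{equation}\label{eq-constant}
\int_Y\sum_{c\in C\setminus\{e\}}|a_{n,c}(y)-\alpha_n(c)|^2\rd\mu(y)\to0\quad\text{and}\quad\|\alpha_n\|\to1.
\end{equation}

\smallskip
\noindent{\bf Step 4: the group $C$ is not discrete.} The standard bimodule of $M$ is $\rL^2(M)=\bigoplus_g\rL^2(X)u_g$, with $u_g\zeta=(U_g\zeta)u_g$ for $\zeta\in\rL^2(X)$. Let $\xi_\varphi\in\rL^2(X)$ be the vector representing $\varphi$. The Powers--St\o rmer inequality gives $\|w_n\xi_\varphi-\xi_\varphi w_n\|\to0$. For $a\in\rL^\infty(X)$, we have
$$w_na\xi_\varphi-a\xi_\varphi w_n=(w_na-aw_n)\xi_\varphi+a(w_n\xi_\varphi-\xi_\varphi w_n)\to0.$$
By density, it follows that for every $\zeta\in\rL^2(X)$,
$$\sum_{g\in\Gamma}\int_X|a_{n,g}|^2\,|U_g\zeta-\zeta|^2\rd\mu=\|w_n\zeta-\zeta w_n\|^2\to0.$$
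We keep only the terms with $g\in C\setminus\{e\}$, truncate, and use \eqref{eq-constant}. This gives
$$\sum_{c\in C\setminus\{e\}}|\alpha_n(c)|^2\int_Y\min(|U_c\zeta-\zeta|,1)^2\rd\mu\to0\quad\text{for all }\zeta\in\rL^2(Y).$$
Let $(\zeta_i)_i$ be dense in $\rL^2(Y)$, and sum these expressions with weights $2^{-i}$. Since $\|\alpha_n\|\to1$, we find $c_n\in C\setminus\{e\}$ such that $U_{c_n}\zeta_i\to\zeta_i$ in measure for every $i$. As $\|U_{c_n}\zeta_i\|_2=\|\zeta_i\|_2$, the convergence holds in $\rL^2(Y)$. So $c_n\to\id$ in $\Aut(Y)$, and (ii) fails. Together with Proposition \ref{prop-necessary}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
If the factor is not full, then by Theorem \ref{thmC}, the action is induced from a subgroup $\Lambda$ that has a normal subgroup $H$ with $\Lambda/H$ amenable and $C=C_\Lambda(H)$ infinite. The group $\Lambda$ acts on $C$ by conjugation through $\Lambda/H$. So it preserves a probability measure on $\beta C\setminus C$, and $\Lambda$ is inner amenable.
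\end{proof}

\begin{exa}\label{exa-flag}
Let $n\geq2$, $G=\SL_n(\R)$, and let $P<G$ be the upper triangular subgroup. The action of $\Gamma=\PSL_n(\Q)$ on $G/P$ is strongly ergodic and of type ${\rm III_1}$, by \cite{BISG15} and \cite[Section 6]{HI15}. It is free, since fixed point sets are proper subvarieties. It is doubly ergodic, since $\SL_n(\Q)$ is dense in $G$ and $G$ has a conull orbit in $G/P\times G/P$. As $\Gamma$ is simple and nonamenable, only $H=\Lambda=\Gamma$ occurs in condition (ii) of Theorem \ref{thmC}. Therefore $\rL^\infty(G/P)\rtimes\PSL_n(\Q)$ is full.
\end{exa}

\section{A doubly ergodic type ${\rm III_1}$ action with central sequences}

We prove Theorem \ref{thmE}. The idea is to use an action that is not induced, although its restriction to each finitely generated subgroup is.

Let $\Z_2$ denote the $2$-adic integers. Put $Z=\F_2\times\SL_3(\Z_2)$, with the product of counting measure and Haar measure. For $n\geq1$, let $\mathcal P_n$ be the partition of $Z$ into the fibres of the map $Z\to\F_2\times\SL_3(\Z/2^n\Z)$. The group $G_0=\F_2\times\SL_3(\Z)$ acts on $Z$ by left translation and permutes each $\mathcal P_n$ transitively. For every $n$ and all distinct $P,P'\in\mathcal P_n$, choose $\gamma\in G_0$ with $\gamma P=P'$. Form the involution of $Z$ that equals $\gamma$ on $P$, $\gamma^{-1}$ on $P'$ and the identity elsewhere. It permutes $\mathcal P_m$ for all $m\geq n$. Let $G$ be the countable group generated by $G_0$ and these involutions. Every element of $G$ preserves the measure and permutes $\mathcal P_n$ for $n$ large enough.

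\begin{lem}\label{lem-G}
The action $G\acts Z$ is strongly ergodic and doubly ergodic.
\end{lem}

\begin{proof}
The action of $G_0$ is induced from $\SL_3(\Z)\acts\SL_3(\Z_2)$, an ergodic pmp action of a group with property (T). So it is already strongly ergodic. Let $f\in\rL^\infty(Z\times Z)$ be $G$-invariant. The involutions realize all transpositions of $\mathcal P_n$, so the average of $f$ over $P\times P'$ is the same for all distinct $P,P'\in\mathcal P_n$. Since $\mathcal P_{n+1}$ refines $\mathcal P_n$, this value does not depend on $n$. The diagonal of $Z\times Z$ is null, so $f$ is constant by martingale convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $F$ be the free group on the set of letters $G\sqcup\SL_2(\Q)\sqcup\{t_1,t_2\}$, and put $L=\langle t_1,t_2\rangle$. We let $F$ act on $X=Z\times\mathbf P^1(\R)$ as follows. The letters in $G$ act on the first coordinate, those in $\SL_2(\Q)$ act on the second, and $t_1,t_2$ act trivially.

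We also let $F$ act on each set $\mathcal P_n$. A letter in $G$ that permutes $\mathcal P_n$ acts by this permutation, and all other letters act trivially. Put $I=\bigsqcup_n\mathcal P_n$, and let $f_n(x)\in\mathcal P_n\subset I$ be the atom containing the first coordinate of $x\in X$. For every $h\in F$ and all $n$ large enough, we have
\begin{equation}\label{eq-equivariant}
f_n(hx)=hf_n(x)\quad\text{for all }x\in X.
\end{equation}
The two letters given by the generators of $\F_2<G_0$ generate a free group that acts freely on $I$. So $I$ has no $F$-invariant mean.

Put $V=\bigoplus_I\Z/2\Z$ and $\Gamma=V\rtimes F$. Consider a conjugation invariant mean on $\Gamma\setminus\{e\}$. Since $F\setminus\{e\}$ carries no such mean, it is concentrated on $V\setminus\{0\}$. Averaging over the support of $v\in V\setminus\{0\}$ then gives an $F$-invariant mean on $I$, which is impossible. So $\Gamma$ is not inner amenable.

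Let $W=(\Z/2\Z)^{I\times F}$ with its Haar measure, and let $\Gamma$ act on $W$ by
$$(h\cdot\theta)(i,k)=\theta(h^{-1}i,h^{-1}k),\qquad(v\cdot\theta)(i,k)=\theta(i,k)+v(i)$$
for $h\in F$ and $v\in V$. This pmp action is free. Indeed, a nonzero $v$ has no fixed point, and for $h\neq e$, a fixed point of $vh$ satisfies infinitely many independent conditions of probability $1/2$. Since $L$ acts freely on $I\times F$, the action $L\acts W$ is a Bernoulli shift. It is thus strongly ergodic and doubly ergodic. We let $V$ act trivially on $X$ and consider the free action
$$\Gamma\acts Y=Z\times\mathbf P^1(\R)\times W.$$

Take a bounded asymptotically invariant sequence in $\rL^\infty(Y)$. By Lemma \ref{lem-hilbert} applied to $L$, we may assume that it does not depend on $W$. By the same lemma applied to $G$, we may then assume that it does not depend on $Z$. The action $\SL_2(\Q)\acts\mathbf P^1(\R)$ is strongly ergodic (Example \ref{exa-flag}), so the sequence is trivial. Hence $\Gamma\acts Y$ is strongly ergodic.

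The same three steps show that an invariant function on $Y\times Y$ is constant, because $L\acts W$, $G\acts Z$ and $\SL_2(\Q)\acts\mathbf P^1(\R)$ are doubly ergodic. The measures on $Z$ and $W$ are invariant, so the Maharam extension of $Y$ is the product of $Z\times W$ with the Maharam extension of $\mathbf P^1(\R)$. The latter is ergodic under $\SL_2(\Q)$, and the same three steps show that $\Gamma\acts Y$ is of type ${\rm III_1}$.

Finally, let $\nu$ be the product of a probability measure in the class of $X$ with the Haar measure of $W$. Denote by $\delta_i\in V$ the generator at $i\in I$, and put
$$T_n(x,\theta)=(x,\delta_{f_n(x)}\cdot\theta).$$
This is a $\nu$-preserving involution in the full group, without fixed points. It commutes with $V$, and by \eqref{eq-equivariant} it commutes with any given $h\in F$ for $n$ large enough. It changes only the coordinates of $\theta$ indexed by $\mathcal P_n\times F$, so $T_n\to\id$ pointwise. By Lemma \ref{lem-fullgroup}, $\rL^\infty(Y)\rtimes\Gamma$ is not full.
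\end{proof}

\section{Further remarks}\label{sec-remarks}

We first compare Theorem \ref{thmA} with the earlier criteria. The hypothesis of the next proposition is the most general one considered by Ozawa. As explained in \cite[Example 8]{Oz16}, it holds for bi-exact groups and for the groups in \cite[Corollary 4]{Oz16}.

\begin{prop}\label{prop-ozawa}
Assume that $\Gamma$ has a finite index subgroup $\Lambda$ with a map $\zeta:\Lambda\to\Prob(\Lambda)$ such that $\lim_{t\to\infty}\|\zeta(sts^{-1})-s\zeta(t)\|_1=0$ for every $s\in\Lambda$. Then $\Gamma$ has measurably amenable centralizers.
\end{prop}

\begin{proof}
Enumerate the group words in countably many variables, and evaluate them at $g\in\Omega(\Gamma)$. Infinitely many distinct values lie in $\Lambda$. Let $t_k(g)$ be the $k$-th of them, in order of first appearance. The maps $t_k:\Omega(\Gamma)\to\Lambda$ are Borel and $\Lambda$-equivariant, and $t_k(g)\to\infty$ for every $g$. So $(\zeta\circ t_k)_k$ is a Reiter sequence for $\Lambda$, with respect to any quasi-invariant measure. Amenability of an action passes from a finite index subgroup to the whole group.
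\end{proof}

For general groups, it is not enough in Theorem \ref{thmA} to test the measures carried by one orbit. By Corollary \ref{cor-amenable} applied to a point, an inner amenable group with measurably amenable centralizers is amenable. On the other hand, Tucker-Drob \cite{TD14} constructed a nonamenable inner amenable group in which every nonamenable subgroup has a finite centralizer.

Next, Theorem \ref{thmC} characterizes (HI) for all groups with the minimal condition on centralizers.

\begin{prop}\label{prop-minc}
Let $\Gamma$ be any countable group with the minimal condition on centralizers. Then $\Gamma$ fails {\rm(HI)} if and only if it has an amenable subgroup $C$ such that $C_\Gamma(C)$ is nonamenable and $C$ has a faithful unitary representation with nondiscrete image.
\end{prop}

\begin{proof}
Assume that (HI) fails, and take $\Lambda\acts Y$ and $H$ violating condition (ii) of Theorem \ref{thmC}. The Koopman representation of $C=C_\Lambda(H)$ is faithful and has nondiscrete image. The group $C$ is amenable, because $C\cap H$ is abelian and $C/(C\cap H)$ embeds in $\Lambda/H$. If $H$ were amenable, then so would be $\Lambda$, and the factor would be of type ${\rm I}$ by (A3), hence full. So $C_\Gamma(C)\supset H$ is nonamenable.

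Conversely, put $H=C_\Gamma(C)$ and $\Lambda=HC$. Induce to $\Gamma$ the action given by Lemma \ref{lem-gaussian}. The result is free and strongly ergodic. Since $H$ is normal in $\Lambda$ with amenable quotient, its factor is not full by Proposition \ref{prop-necessary}.
\end{proof}

\begin{exa}
Let $T$ be an infinite group with property (T) all of whose proper subgroups are finite \cite{Ol93}, and put $\Gamma=T\times T$. Centralizers in $\Gamma$ are products of subgroups of $T$, so the minimal condition holds. Every amenable subgroup of $\Gamma$ has finite projections to both factors and is therefore finite. By Proposition \ref{prop-minc}, $\Gamma$ has (HI). However, the nonamenable subgroup $T\times\{e\}$ has an infinite centralizer. So $\Gamma$ does not have measurably amenable centralizers, and it is not covered by Ozawa's criterion.
\end{exa}

Thus the conditions of Theorem \ref{thmA} are not necessary for (HI) in general. By Proposition \ref{prop-minc}, a description of (HI) for all countable groups would have to take into account which amenable groups have faithful nondiscrete unitary representations. We leave this problem open.

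\end{document}
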